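# A short proof of the two-point Gaussian upper bound for random walks on graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Folz proved that, for a continuous time random walk on a weighted graph, on-diagonal heat kernel bounds at two vertices imply a Gaussian bound between them. We give a self-contained proof of about one page. It uses Davies' energy estimate and one induction, in which the Cauchy–Schwarz inequality doubles the parameter of an exponential weight. The same argument gives Folz's version on a time interval. It also gives Chen's extension, now with an exponent arbitrarily close to the optimal one.

## 1. Introduction

### Setting

Let $G$ be a countable, connected, locally finite graph. It carries symmetric edge weights $\pi_{xy}\ge0$, positive exactly when $x\sim y$, and vertex weights $\theta_x>0$. Let $X$ be the random walk with generator
$$\mathcal Lu(x)=\frac1{\theta_x}\sum_y\pi_{xy}\bigl(u(y)-u(x)\bigr),$$
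killed at its explosion time if it explodes. Its heat kernel is $p_t(x,y)=\mathbb P^x(X_t=y)/\theta_y$.

We use only the basic properties of this kernel. It is symmetric and has the semigroup property. As finite sets $U$ increase to $G$, it is the increasing limit of the kernels $p^U_t$ of the walk killed on leaving $U$. The function $p^U_t(x,\cdot)$ solves $\partial_tu=\mathcal Lu$ on $U$ and vanishes off $U$.

Throughout, $d$ is any metric on $G$ adapted to the walk (written $d_\theta$ in [F]):
$$\sum_y\pi_{xy}\,d(x,y)^2\le\theta_x\quad\text{for all }x,\qquad d(x,y)\le1\quad\text{whenever }x\sim y.\tag{1}$$

Let $A\ge1$ and $\gamma>1$. A nondecreasing function $f:(a,b)\to(0,\infty)$ is *$(A,\gamma)$-regular on $(a,b)$* if
$$\frac{f(\gamma r)}{f(r)}\le A\,\frac{f(\gamma s)}{f(s)}\qquad\text{for }a<r<s<b/\gamma.\tag{2}$$
If no interval is named, it is $(0,\infty)$. We fix vertices $x_1,x_2$ and put
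$$D=d(x_1,x_2),\qquad m=\lceil\log_\gamma4\rceil,\qquad q=\gamma^m\ge4.$$

**Theorem 1.** *Suppose that $\theta_x\ge C_\theta>0$ for all $x$. Let $f_1,f_2$ be $(A,\gamma)$-regular functions such that*
$$p_t(x_i,x_i)\le\frac1{f_i(t)}\quad\text{and}\quad f_i(t)\le Ae^{\sqrt t}\qquad(i=1,2)\tag{3}$$
*for all $t>0$. Put $B=\max\{A^m,\,2A/C_\theta\}$. Then for all $t>0$ with $t\ge D/8$,*
$$p_t(x_1,x_2)\le\frac{B}{\sqrt{f_1(t/q^2)\,f_2(t/q^2)}}\exp\Bigl(-\frac{D^2}{8t}\Bigr).$$

This is Folz's main theorem [F, Theorem 1.1], with his constants $C_1(A,\gamma,C_\theta)$, $C_2(\gamma)$ and $\alpha(\gamma)$ equal to $B$, $1/8$ and $q^{-2}$. Our range of times contains his range $t\ge1\vee D$.

### Previous work

Grigor'yan [G] proved the two-point theorem on manifolds. Coulhon, Grigor'yan and Zucca [CGZ] treated discrete time walks, and Folz [F] treated continuous time walks. Chen [Ch] then removed the lower bound on $\theta$ by stating the hypotheses for return probabilities. He also allowed exponential growth of the bounding functions, and obtained $C_2=10^{-7}$. Rose's survey [R] quotes Chen's theorem as the most recent form of the result, and I know of no later proof.

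The proofs in [F] and [Ch] both follow Grigor'yan's scheme:

1. Prove an integral maximum principle for space-time Gaussian weights. On a graph it holds only in a restricted region.
2. Iterate it along sequences of radii and times, to bound the $\ell^2$ norm of the heat kernel outside a ball.
3. Stop the iteration when it leaves the admissible region, and control the remainder by separate long-range bounds.
4. Sum over annuli to bound a weighted $\ell^2$ norm.
5. Conclude by the semigroup property and Cauchy–Schwarz.

Two other methods work under different hypotheses. Hebisch and Saloff-Coste [HS] use interpolation of weighted operators, starting from an on-diagonal bound that is uniform over all vertices. Coulhon and Sikora [CS] use the Phragmén–Lindelöf theorem, starting from an $L^2$ estimate with a factor $e^{-cD^2/t}$ as $t\to0$. That estimate fails on graphs, where $p_t(x,y)$ vanishes only polynomially as $t\to0$.

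### What is new

We replace steps 1–4 by Lemmas 2 and 3 below.

Lemma 2 is the standard energy estimate of Gaffney and Davies for a fixed exponential weight; see [D, BHY] for graphs. The earlier proofs already use a version of it as an auxiliary tool. We prove it in full.

Lemma 3 is the new step, and its proof consists of two displayed lines. No Gaussian weights, tail sums, radii, annuli or long-range bounds are needed. The induction is similar in spirit to the interpolation in [HS] and to Coulhon's extrapolation argument for semigroup norms [Co]. Step 5 is Grigor'yan's, and we keep it.

Section 2 contains the whole proof of Theorem 1. Section 3 gives two extensions.

## 2. Proof of Theorem 1

For $x\in G$ and $t,\lambda\ge0$, define
$$E_x(t,\lambda)=\sum_yp_{t/2}(x,y)^2\,e^{2\lambda d(x,y)}\,\theta_y.$$
Then $E_x(0,\lambda)=1/\theta_x$ and $E_x(t,0)=p_t(x,x)$.

Put $h(\lambda)=\cosh\lambda-1$. Its power series shows that $h(r\lambda)\le r^2h(\lambda)$ for $0\le r\le1$. Since $h(2)<4$, it follows that $h(\lambda)\le\lambda^2$ for $0\le\lambda\le2$.

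**Lemma 2.** *For $0\le s\le t$ and $\lambda\ge0$, we have $E_x(t,\lambda)\le e^{(t-s)h(\lambda)}E_x(s,\lambda)$.*

*Proof.* Let $U\ni x$ be finite. Put $\psi(y)=\lambda d(x,y)$ and $v(y)=e^{\psi(y)}p^U_{t/2}(x,y)$. All the sums below are finite. Using the heat equation, the symmetry of $\pi$, and $2v(y)v(z)\le v(y)^2+v(z)^2$, we get
$$\begin{aligned}
\frac{d}{dt}\sum_yv(y)^2\theta_y
&=\sum_{y,z}\pi_{yz}\Bigl(v(y)v(z)\,e^{\psi(y)-\psi(z)}-v(y)^2\Bigr)\\
&=\sum_{y,z}\pi_{yz}\Bigl(v(y)v(z)\cosh\bigl(\psi(y)-\psi(z)\bigr)-v(y)^2\Bigr)\\
&\le\sum_yv(y)^2\sum_z\pi_{yz}\,h\bigl(\psi(y)-\psi(z)\bigr)\\
&\le h(\lambda)\sum_yv(y)^2\theta_y.
\end{aligned}$$
The last step follows from (1), because $h(\psi(y)-\psi(z))\le h(\lambda d(y,z))\le d(y,z)^2h(\lambda)$ for $y\sim z$. Integrate from $s$ to $t$, and let $U\uparrow G$ using monotone convergence. ∎

Now let $(x,f)$ be either $(x_1,f_1)$ or $(x_2,f_2)$. We use the hypotheses only through three inequalities, valid for all $t>0$:
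$$\text{(a)}\ \ E_x(t,0)\le\frac1{f(t)},\qquad
\text{(b)}\ \ f(t)\le B\theta_xe^{t},\qquad
\text{(c)}\ \ f(t)^2\le Bf(qt)f(t/q).$$
Here (a) is the on-diagonal bound, and (b) follows from (3) because $e^{\sqrt t}\le e^{t+1/4}\le2e^t$. For (c), multiply the inequalities (2) with $r=\gamma^jt/q$ and $s=\gamma^jt$, for $j=0,\dots,m-1$. The products telescope to $f(t)/f(t/q)\le A^mf(qt)/f(t)$.

**Lemma 3.** *If (a), (b) and (c) hold, then for all $0<\lambda\le2$ and all $t>0$,*
$$E_x(t,\lambda)\le\frac{B\,e^{2\lambda^2t}}{f(t/q^2)}.\tag{4}$$

*Proof.* If $1\le\lambda\le2$, then Lemma 2 with $s=0$ and (b) at time $t/q^2$ give
$$E_x(t,\lambda)\le\frac{e^{\lambda^2t}}{\theta_x}\le\frac{B\,e^{\lambda^2t+t}}{f(t/q^2)}\le\frac{B\,e^{2\lambda^2t}}{f(t/q^2)}.$$

Next let $\lambda\le1$, and suppose that (4) holds at $2\lambda$ for all $t>0$. Apply in turn Lemma 2, Cauchy–Schwarz, and (a) together with this supposition:
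$$E_x(t,\lambda)\le e^{\lambda^2t}E_x(t/q,\lambda)
\le e^{\lambda^2t}\sqrt{E_x(t/q,0)\,E_x(t/q,2\lambda)}
\le e^{\lambda^2t}\sqrt{\frac{B\,e^{8\lambda^2t/q}}{f(t/q)\,f(t/q^3)}}.\tag{5}$$
By (c) at time $t/q^2$, and since $q\ge4$, the right side is at most $Be^{2\lambda^2t}/f(t/q^2)$. So (4) holds at $\lambda$ for all $t>0$. By induction on $n$, it holds for all $\lambda\in[2^{-n},2]$ and all $n\ge0$. ∎

*Proof of Theorem 1.* For every $y$ we have $D\le d(x_1,y)+d(x_2,y)$. The semigroup property and Cauchy–Schwarz therefore give, for $\lambda\ge0$,
$$e^{\lambda D}p_t(x_1,x_2)\le\sum_yp_{t/2}(x_1,y)e^{\lambda d(x_1,y)}\,p_{t/2}(x_2,y)e^{\lambda d(x_2,y)}\,\theta_y\le\sqrt{E_{x_1}(t,\lambda)\,E_{x_2}(t,\lambda)}.\tag{6}$$
By Lemma 3,
$$p_t(x_1,x_2)\le\frac{B\,e^{2\lambda^2t-\lambda D}}{\sqrt{f_1(t/q^2)\,f_2(t/q^2)}}\qquad(0<\lambda\le2).$$
Take $\lambda=D/(4t)$, which is at most $2$. If $D=0$, let $\lambda\downarrow0$ instead. ∎

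## 3. Two extensions

Nothing in this section is needed for Theorem 1.

### 3.1 Arbitrary vertex weights and a nearly optimal exponent

For $r\ge0$ put
$$\zeta(r)=\sup_{\lambda>0}\bigl(\lambda r-h(\lambda)\bigr)=r\operatorname{arsinh}r+1-\sqrt{1+r^2}.$$
Then $t\zeta(D/t)\sim D^2/(2t)$ as $D/t\to0$. The next theorem has the hypotheses of [Ch, Theorem 1.1]. In particular, it assumes no lower bound on $\theta$.

**Theorem 4.** *Let $\delta\ge1$. Let $g_1,g_2$ be $(A,\gamma)$-regular functions with*
$$\mathbb P^{x_i}(X_t=x_i)\le\frac1{g_i(t)}\quad\text{and}\quad g_i(t)\le Ae^{\delta t}\qquad(t>0,\ i=1,2).$$
*Let $0<\varepsilon\le1$ and $t>0$. Put $\alpha=\varepsilon/(\delta q^2)$ and $T=(1+3\varepsilon)t$. Then*
$$p_t(x_1,x_2)\le\frac{A^m}{\sqrt{\theta_{x_1}\theta_{x_2}\,g_1(\alpha t)\,g_2(\alpha t)}}\;e^{-T\zeta(D/T)}.$$

*Proof.* Put $x=x_i$ and $f(t)=\theta_xg_i(t/\delta)$. Then (a), (b) and (c) hold with $B=A^m$; for (a), use that $g_i$ is nondecreasing. We claim that
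$$E_x(t,\lambda)\le\frac{B\,e^{4th(\lambda)}}{f(t/q^2)}\qquad\text{for all }t,\lambda>0.$$
For $\lambda\le1$ this follows from Lemma 3, since $\lambda^2\le2h(\lambda)$. For $\lambda\ge1$, Lemma 2 and (b) give $E_x(t,\lambda)\le Be^{th(\lambda)+t}/f(t/q^2)$, and $1\le2h(\lambda)$. This proves the claim.

Now apply Lemma 2 with $s=\varepsilon t$, and the claim at time $\varepsilon t$:
$$E_x(t,\lambda)\le e^{(1-\varepsilon)th(\lambda)}E_x(\varepsilon t,\lambda)\le\frac{B\,e^{Th(\lambda)}}{\theta_x\,g_i(\alpha t)}.$$
Insert this in (6) and optimize over $\lambda>0$. ∎

Taking $\lambda=r/2$ shows that $\zeta(r)\ge r^2/4$ for $r\le4$. So Theorem 4 gives Chen's Gaussian bound for $t\ge D$, with a different value of $\alpha$. (His value is $\min\{1/(2\gamma),1/(64\delta)\}$, which can be larger than ours.)

For the constant speed walk on $\mathbb Z$, the true exponential factor is $e^{-t\zeta(D/t)}$ [P]. Hence $1+3\varepsilon$ cannot be replaced by a number smaller than $1$.

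### 3.2 Hypotheses on a time interval

**Theorem 5.** *Suppose that $\theta_x\ge C_\theta>0$ for all $x$. Let $f_1,f_2$ be $(A,\gamma)$-regular on $(T_1,T_2)$, and suppose that (3) holds for $t\in(T_1,T_2)$. Let $B$ be as in Theorem 1 and put $\alpha=1/(16\gamma)$. If $16\gamma T_1<t<T_2$ and $t\ge D/8$, then*
$$p_t(x_1,x_2)\le\frac{B}{\sqrt{f_1(\alpha t)\,f_2(\alpha t)}}\exp\Bigl(\frac{16\gamma T_1}{\sqrt t}-\frac{D^2}{8t}\Bigr).$$

This contains [F, Theorem 1.3]. There $72\gamma^4e^4T_1^2\vee1\vee D<t<T_2$, so $16\gamma T_1<\sqrt t<t$ and the extra factor is at most $e$.

*Proof.* Let $(x,f)=(x_i,f_i)$ and $S=\gamma T_1$. We first average $f$, so that the induction can be run with $4$ in place of $q$. For $S<t<T_2$, define $F$ by
$$\log F(t)=\frac1{\log\gamma}\int_{t/\gamma}^t\log f(r)\,\frac{dr}r.$$
Then $f(t/\gamma)\le F(t)\le f(t)$, so $F$ satisfies (3) on $(S,T_2)$. For $4S<t<T_2/4$,
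$$\log\frac{F(4t)}{F(t)}=\frac1{\log\gamma}\int_t^{4t}\log\frac{f(r)}{f(r/\gamma)}\,\frac{dr}r,\qquad
\log\frac{F(t)}{F(t/4)}=\frac1{\log\gamma}\int_t^{4t}\log\frac{f(r/4)}{f(r/(4\gamma))}\,\frac{dr}r.$$
By (2), the logarithm in the second integral exceeds that in the first by at most $\log A$. Since $A^{\log_\gamma4}\le B$, we obtain
$$F(t)^2\le B\,F(4t)\,F(t/4)\qquad(4S<t<T_2/4).\tag{7}$$

We claim that
$$E_x(t,\lambda)\le\frac{B}{F(t/16)}\exp\Bigl(2\lambda^2t+\frac{16S}{\sqrt t}\Bigr)\qquad(16S<t<T_2,\ \ 0<\lambda\le2).\tag{8}$$
In this range, Lemma 2 and (3) give
$$E_x(t,\lambda)\le\frac{e^{\lambda^2t}}{C_\theta}\le\frac{A\,e^{\lambda^2t+\sqrt t/4}}{C_\theta\,F(t/16)}.$$
This proves (8) if $\lambda\ge1$, because then $e^{\sqrt t/4}\le2e^{\lambda^2t}$. It also proves (8) if $t\le64S$, because then $\sqrt t/4\le16S/\sqrt t$.

Now let $\lambda\le1$ and $64S<t<T_2$, and suppose that (8) holds at $2\lambda$ for all times in $(16S,T_2)$. As in (5),
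$$E_x(t,\lambda)\le e^{\lambda^2t}\sqrt{E_x(t/4,0)\,E_x(t/4,2\lambda)}\le e^{\lambda^2t}\sqrt{\frac{B\exp\bigl(2\lambda^2t+32S/\sqrt t\bigr)}{F(t/4)\,F(t/64)}}.$$
By (7) at time $t/16$, this gives (8) at $\lambda$. The claim follows by induction, as in Lemma 3.

Finally, insert (8) in (6), use $F(t/16)\ge f(\alpha t)$, and choose $\lambda$ as in the proof of Theorem 1. ∎
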